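\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\Sums}{\operatorname{Sums}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}}

\title[Linear equations for unordered data vectors: a short proof]
{Linear equations for unordered data vectors:\\
a short proof of the local characterisation}
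\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofman and R\'o\.zycki proved that a $k$-uniform hypergraph with weights in
$\Z^d$ is an integer combination of copies of given hypergraphs exactly when it
passes a local test on sets of at most $k$ vertices. It follows that, for fixed
$k$, linear equations over $k$-element sets of unordered data can be solved in
polynomial time over the integers, and in nondeterministic exponential time over
the nonnegative integers. We give a short, self-contained proof. It consists of
one lemma about deleting letters from words and one M\"obius inversion, it gives
a formula for the solution, and it works for weights in any abelian group.
\end{abstract}

\maketitle

\section{Introduction.}

\noindent{\bf Equations with renaming.}
Deciding whether an integer vector is a combination of given integer vectors
takes polynomial time if the coefficients range over $\Z$, and is NP-complete if
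they range over $\N$. Petri nets whose tokens carry data lead to a variant of
these questions. The coordinates are built from an infinite set of data values,
and each given vector may be used under every renaming of the data. Hofman and
R\'o\.zycki~\cite{HR} treated the case where the coordinates are $k$-element sets
of data values. A vector is then a weighted $k$-uniform hypergraph, and one asks
whether a target hypergraph is a combination of copies of given ones.

\begin{exa}[\cite{HR}]\label{ex:triangle}
Let $k=2$. We wish to obtain a single edge of weight $t$ by adding and
subtracting triangles whose edges have weight $1$. A triangle has total weight
$3$, so $t$ must be divisible by $3$. The edges of a triangle at any one vertex
have total weight $2$ or $0$, so $t$ must be even. These two conditions turn out
to be sufficient.
\end{exa}

The central theorem of~\cite{HR}, Theorem~\ref{thm:core} below, says that
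obstructions of this kind are always the only ones. Both complexity bounds of
that paper rest on it. Our purpose is to give it a simpler proof.

\subsection{Related work and our contribution.}
The case $k=1$ is due to Hofman, Leroux and Totzke~\cite{HLT}. The proof for
general $k$ occupies Sections 5--10 of~\cite{HR}. It builds a family of
\emph{simple hypergraphs} by induction on the arity, and uses them to cancel the
weights of the target on sets of size $0,1,\dots,k$ in turn. Each round relies on
a well-founded order on hypergraphs and on the nonsingularity of adjacency
matrices of Kneser graphs. Related gadgets, called \emph{cogs}, are used by Ghosh,
Hofman and Lasota~\cite{GHL} to solve general orbit-finite systems of equations,
and by Yang, Boja\'nczyk and Klin~\cite{YBK} to obtain local criteria over fields
for other data domains.

The same plan is classical in design theory, where the gadgets are called
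\emph{octahedra}. It goes back to the work of Graver and Jurkat~\cite{GJ} and
Wilson~\cite{W73} on integer combinations of cliques. See Wilson~\cite{W99} for
copies of other hypergraphs, and Keevash~\cite[Section 5]{Kee} for a very general
version. In all its forms the plan has three parts: produce the gadgets, prove
that they span the hypergraphs whose lower weights vanish, and proceed level by
level.

A different approach is due to Evans~\cite{Ev}. He gives a membership criterion
for submodules of permutation modules over $\omega$-categorical Ramsey
structures, with coefficients in any commutative ring. The criterion ranges over
all placements of the generators relative to the target. Its proof is brief, but
it depends on Pontryagin duality and on a fixed point supplied by extreme
amenability, and hence on Ramsey theory.

Our proof needs no spanning theorem, no induction on levels and no Ramsey theory.
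It has two steps.
\begin{itemize}
\item We show that one can \emph{forget} the vertices of a hypergraph that lie
outside a chosen set, by taking an integer combination of its copies
(Lemma~\ref{lem:forget}). With rational coefficients one would average over all
placements of these vertices. We replace the average by an explicit signed sum of
placements (Lemma~\ref{lem:words}).
\item M\"obius inversion then expresses the target through these combinations, in
the single formula~\eqref{eq:solution}.
\end{itemize}

The first step does explicitly, for unordered data, the job of the fixed point
in~\cite{Ev}, and this is the closest earlier idea that we know. The recursion in
Lemma~\ref{lem:words} is the familiar inclusion--exclusion construction of a
signed measure with prescribed marginals (compare~\cite{AB}), arranged so that no
letter is repeated. The alternating sum in the second step is a relative of the
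sums that produce simple hypergraphs, cogs and octahedra. The deduction of the two
complexity bounds from Theorem~\ref{thm:core} follows~\cite{HR}. We include it for
completeness and claim no novelty for it.

\para{Outline}
Section~\ref{sec:eq} states the problems and the complexity bounds.
Section~\ref{sec:Z} states the local characterisation and derives the bound over
$\Z$. Section~\ref{sec:core} contains the new proof, and uses no outside results.
Section~\ref{sec:N} derives the bound over $\N$, and Section~\ref{sec:concl}
concludes.

\section{Linear equations with data.}\label{sec:eq}

Let $\D$ be a countably infinite set of \emph{data values}, and let $[\D]^k$ be
the set of its $k$-element subsets, or \emph{$k$-sets}. A \emph{data vector} of
arity $k$ and dimension $d$ is a function $\G\colon[\D]^k\to\Z^d$ with finitely
many nonzero values. We write it as a formal sum
\[
  \G=\sum_{e\in[\D]^k}\G(e)\cdot e .
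\]
If $\mathbf a\in\Z^d$ and $P=\sum_e p_e\cdot e$ is a finite integer combination of
$k$-sets, then $\mathbf a\cdot P$ is the data vector
$\sum_e(p_e\mathbf a)\cdot e$.

A permutation $\pi$ of $\D$ acts by $\pi\G=\sum_e\G(e)\cdot\pi(e)$, and we call
$\pi\G$ a \emph{copy} of $\G$. For $\K\in\{\Z,\N\}$ and a family $\cH$ of data
vectors, $\Sums_\K(\cH)$ denotes the set of finite linear combinations, with
coefficients in $\K$, of copies of members of $\cH$. This set is closed under
taking copies and $\K$-combinations.

\begin{quote}
{\sc $\K$-solvability}\\
{\sc input:} a finite family $\cH$ of data vectors and a data vector $\HH$, with a
common arity $k$ and dimension $d$.\\
{\sc output:} does $\HH$ belong to $\Sums_\K(\cH)$?
\end{quote}

A data vector is given by listing its nonzero values, in binary. The two bounds to
be proved are the following.

\begin{thm}[\cite{HR}]\label{thm:Z}
$\Z$-solvability is decidable in time $2^{O(k)}$ times a polynomial in the size of
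the input. In particular, it is in {\sc PTime} for each fixed $k$.
\end{thm}

\begin{thm}[\cite{HR}]\label{thm:N}
$\N$-solvability is in {\sc NExpTime} for each fixed $k$.
\end{thm}

\section{Proof of Theorem~\ref{thm:Z}.}\label{sec:Z}

From now on we call data vectors \emph{hypergraphs}. The \emph{hyperedges} of $\G$
are the sets $e$ with $\G(e)\ne\mathbf 0$, and $\Ver(\G)$ is their union. Thus
isolated vertices are ignored, as they are in the equivalence of hypergraphs used
in~\cite{HR}. The \emph{weight} of a finite set $X\subseteq\D$ in $\G$ is
\[
  \Lambda_X(\G)=\sum_{e\supseteq X}\G(e).
\]

\begin{defi}
For $0\le j\le k$, let $L_j(\cH)$ be the subgroup of $\Z^d$ generated by the
weights $\Lambda_X(\G)$ with $\G\in\cH$, $X\subseteq\Ver(\G)$ and $|X|=j$. A
hypergraph $\HH$ is \emph{locally a $\Z$-sum} of $\cH$ if
$\Lambda_X(\HH)\in L_{|X|}(\cH)$ for all $X\subseteq\Ver(\HH)$ with $|X|\le k$.
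\end{defi}

In Example~\ref{ex:triangle} we have $L_0=3\Z$, $L_1=2\Z$ and $L_2=\Z$.

\begin{thm}[\cite{HR}]\label{thm:core}
Let $\HH$ be a hypergraph and $\cH$ a family of hypergraphs of the same arity and
dimension as $\HH$. Then $\HH\in\Sums_\Z(\cH)$ if and only if $\HH$ is locally a
$\Z$-sum of $\cH$.
\end{thm}

The proof is in the next section. First we deduce Theorem~\ref{thm:Z}. Let $s$ be
the number of hyperedges in the input. The weight $\Lambda_X(\G)$ vanishes unless
$X$ is contained in a hyperedge of $\G$. So there are at most $2^ks$ weights to
compute, each a sum of at most $s$ input vectors. The local condition therefore
amounts to at most $2^ks$ ordinary systems of linear equations over $\Z$, each
with $d$ equations and at most $2^ks$ unknowns. Integer solvability of such a
system is decidable in time polynomial in its binary size~\cite{KB}. This proves
Theorem~\ref{thm:Z}.

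\section{Proof of Theorem~\ref{thm:core}.}\label{sec:core}

Fix a set $X\subseteq\D$ with $|X|\le k$. The map $\Lambda_X$ is additive, and
$\Lambda_X(\pi\G)=\Lambda_{\pi^{-1}(X)}(\G)$. As $\pi$ varies, $\pi^{-1}(X)$ runs
through all sets of size $|X|$, and those not contained in $\Ver(\G)$ have weight
zero. Hence
\begin{equation}\label{eq:lattice}
  L_{|X|}(\cH)=\{\Lambda_X(\F)\mid \F\in\Sums_\Z(\cH)\}.
\end{equation}
This gives the implication from left to right.

For the converse we use the following lemma, whose proof comes after that of the
theorem. One should read $\gen Y$ as ``$Y$, completed to a $k$-set by anonymous
vertices''.

\begin{lem}\label{lem:forget}
Let $V\subseteq\D$ be finite. To each $Y\subseteq V$ with $|Y|\le k$ one can assign
a finite integer combination $\gen Y$ of $k$-sets, so that $\gen Y=Y$ when
$|Y|=k$, and so that for every hypergraph $\G$ and every $Y\subseteq V$ the
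hypergraph
\[
  \G|_Y:=\sum_e\G(e)\cdot\gen{e\cap Y}
\]
is an integer combination of copies of $\G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:core}, from right to left]
Apply the lemma to $V=\Ver(\HH)$. Below, $X$ ranges over the subsets of $V$ of size
at most $k$. Put
\[
  P_X=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\gen Y .
\]
By M\"obius inversion, $\sum_{X\subseteq e}P_X=\gen e=e$ for each $k$-set
$e\subseteq V$. Multiplying by $\HH(e)$ and summing over $e$ gives
\begin{equation}\label{eq:expand}
  \HH=\sum_X\Lambda_X(\HH)\cdot P_X .
\end{equation}

Now let $e$ be any $k$-set, and consider
$\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\gen{e\cap Y}$. If $X\subseteq e$, this is
$P_X$. Otherwise it is zero: for a fixed $\alpha\in X\setminus e$, the terms of $Y$
and $Y\cup\{\alpha\}$ cancel for all $Y\subseteq X\setminus\{\alpha\}$. So, for any
hypergraph $\G$, multiplying by $\G(e)$ and summing over $e$ gives
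\begin{equation}\label{eq:isolate}
  \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,\G|_Y=\Lambda_X(\G)\cdot P_X .
\end{equation}

Suppose that $\HH$ is locally a $\Z$-sum of $\cH$. By~\eqref{eq:lattice}, for each
$X$ there is $\F_X\in\Sums_\Z(\cH)$ with $\Lambda_X(\F_X)=\Lambda_X(\HH)$.
Substituting~\eqref{eq:isolate} for $\G=\F_X$ into~\eqref{eq:expand}, we obtain
\begin{equation}\label{eq:solution}
  \HH=\sum_X\ \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,\F_X|_Y .
\end{equation}
By Lemma~\ref{lem:forget}, every $\F_X|_Y$ belongs to $\Sums_\Z(\cH)$. Hence so
does $\HH$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:forget}.}
A \emph{word} over a set $C$ will mean a finite sequence of pairwise distinct
elements of $C$. Operations on words, such as deleting the letter at a given
position, extend linearly to formal combinations of words.

\begin{lem}\label{lem:words}
Let $C$ be infinite. There are $q_0,q_1,q_2,\dots$, where $q_n$ is a finite integer
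combination of words of length $n$ over $C$, such that $q_0$ is the empty word and,
for all $1\le i\le n$, deleting position $i$ turns $q_n$ into $q_{n-1}$.
\end{lem}

For instance, one may take $q_1=\alpha$ and
$q_2=\beta\alpha+\alpha\varepsilon-\beta\varepsilon$.

\begin{proof}
Given $q_0,\dots,q_{n-1}$, choose distinct letters $c_1,\dots,c_n$ that occur in
none of them. For nonempty $S\subseteq\{1,\dots,n\}$, form $q_{n,S}$ by writing
$c_s$ at position $s$ for each $s\in S$, and writing $q_{n-|S|}$, from left to
right, in the remaining positions. No letter is repeated in the resulting words.
Define
\[
  q_n=\sum_{S\ne\emptyset}(-1)^{|S|-1}q_{n,S}.
\]
Delete position $i$. If $S$ is nonempty and $i\notin S$, then by induction the
deletion turns the part $q_{n-|S|}$ of $q_{n,S}$ into $q_{n-|S|-1}$. So $q_{n,S}$
and $q_{n,S\cup\{i\}}$ become equal, and they cancel. The only term left is that of
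$S=\{i\}$, which becomes $q_{n-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
Apply Lemma~\ref{lem:words} to $C=\D\setminus V$, and write $q_n(w)$ for the
coefficient of a word $w$ in $q_n$. Define
\[
  \gen Y=\sum_w q_{k-|Y|}(w)\cdot\bigl(Y\cup\{\text{letters of }w\}\bigr).
\]
If $|Y|=k$, then $\gen Y=Y$.

Given $\G$ and $Y\subseteq V$, list the vertices of $\G$ outside $Y$ as
$\alpha_1,\dots,\alpha_n$. For a word $w=w_1\cdots w_n$ over $C$, let $\G^w$ arise
from $\G$ by renaming each $\alpha_i$ to $w_i$ and keeping the vertices in $Y$. The
renaming is injective on the finite set $\Ver(\G)$, so it extends to a permutation
of $\D$, and $\G^w$ is a copy of $\G$. We claim that
\[
  \sum_w q_n(w)\,\G^w=\G|_Y .
\]
Indeed, take a hyperedge $e$ of $\G$ and let $I=\{i\mid\alpha_i\in e\}$, so that
$|I|=k-|e\cap Y|$. The contribution of $e$ to the left side is
\[
  \G(e)\cdot\sum_w q_n(w)\cdot\bigl((e\cap Y)\cup\{w_i\mid i\in I\}\bigr).
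\]
Deleting the positions outside $I$, one at a time, turns $q_n$ into $q_{|I|}$. So
this contribution equals $\G(e)\cdot\gen{e\cap Y}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:core}.

\begin{exa}
We return to Example~\ref{ex:triangle}, with $\HH=6\cdot\{\gamma,\delta\}$. Let $\T$
be a triangle through $\gamma$ and $\delta$. With $q_1$ and $q_2$ as above,
\[
  \gen{\{\gamma\}}=\{\gamma,\alpha\},\qquad
  \gen{\{\delta\}}=\{\delta,\alpha\},\qquad
  \gen\emptyset=\{\beta,\alpha\}+\{\alpha,\varepsilon\}-\{\beta,\varepsilon\}.
\]
For example, $\T|_{\{\gamma\}}=2\gen{\{\gamma\}}+\gen\emptyset$ is the sum of the
triangles $\gamma\beta\alpha$ and $\gamma\alpha\varepsilon$, minus the triangle
$\gamma\beta\varepsilon$. Take $\F_\emptyset=2\T$,
$\F_{\{\gamma\}}=\F_{\{\delta\}}=3\T$ and $\F_{\{\gamma,\delta\}}=6\T$. After
collecting terms, formula~\eqref{eq:solution} reads
\[
  6\cdot\{\gamma,\delta\}
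  =6\,\T|_{\{\gamma,\delta\}}-3\,\T|_{\{\gamma\}}-3\,\T|_{\{\delta\}}
   +2\,\T|_\emptyset .
\]
\end{exa}

\section{Proof of Theorem~\ref{thm:N}.}\label{sec:N}

This section is a condensed form of the reduction in~\cite[Section 11]{HR}. Some
members of $\cH$ can be subtracted as well as added, and the others can be used only
exponentially many times. We need one standard bound.

\begin{thm}[Pottier~\cite{Pot}]\label{thm:pottier}
Let $M\in\Z^{d\times m}$ and $\mathbf b\in\Z^d$ have entries of absolute value at
most $N$. Every pointwise minimal solution $\mathbf y\in\N^m$ of
$M\mathbf y=\mathbf b$ has entries at most $B=(1+(m+1)N)^d$.
\end{thm}

Let $\cH=\{\G_1,\dots,\G_m\}$. Take for $M$ the matrix with columns
$\Lambda_\emptyset(\G_1),\dots,\Lambda_\emptyset(\G_m)$, and let
$\mathbf b=\Lambda_\emptyset(\HH)$. The corresponding bound $B$ is at most
exponential in a polynomial of the input size. Call $\G_i$ \emph{reversible} if
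$M\mathbf z=\mathbf 0$ for some $\mathbf z\in\N^m$ with $z_i>0$, and let
$\mathcal R$ be the family of reversible members of $\cH$. Rational solutions
$\mathbf z$ can be scaled to integer ones, so $\mathcal R$ is computable in
polynomial time by linear programming~\cite{Sch}.

\begin{lem}\label{lem:reverse}
$\Sums_\Z(\mathcal R)\subseteq\Sums_\N(\cH)$.
\end{lem}

\begin{proof}
It suffices to show that $-\G_i\in\Sums_\N(\cH)$ for each reversible $\G_i$. Let
$\mathbf z$ witness reversibility. Choose a finite set $W$ of at least $k$ data
values that contains every $\Ver(\G_j)$, and let $\pi$ range over the permutations
that fix all values outside $W$. The hypergraph $\sum_\pi\pi\G_j$ takes the value
$k!\,(|W|-k)!\,\Lambda_\emptyset(\G_j)$ on each $k$-subset of $W$, and is zero
elsewhere. Since $M\mathbf z=\mathbf 0$, we get $\sum_jz_j\sum_\pi\pi\G_j=0$. This
sum has nonnegative coefficients and contains $\G_i$ at least once. Removing one
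occurrence leaves $-\G_i$.
\end{proof}

\begin{lem}\label{lem:guess}
$\HH\in\Sums_\N(\cH)$ if and only if there are $r\le mB$ copies $\F_1,\dots,\F_r$ of
members of $\cH$ such that $\HH-\F_1-\dots-\F_r\in\Sums_\Z(\mathcal R)$.
\end{lem}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:reverse}. Conversely, write $\HH$ as a
sum that consists of $x_i$ copies of $\G_i$ for each $i$. Applying
$\Lambda_\emptyset$ gives $M\mathbf x=\mathbf b$. Choose a minimal solution
$\mathbf y\le\mathbf x$ in $\N^m$. Then $\mathbf x-\mathbf y\in\N^m$ and
$M(\mathbf x-\mathbf y)=\mathbf 0$. So $x_i=y_i\le B$ whenever $\G_i$ is not
reversible. Take for $\F_1,\dots,\F_r$ the summands that come from these $\G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
The condition in Lemma~\ref{lem:guess} is preserved by permutations that fix
$\Ver(\HH)$ pointwise. So we may assume that $\F_1,\dots,\F_r$ use only $\Ver(\HH)$
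and a fixed set of $mB\cdot\max_i|\Ver(\G_i)|$ further data values. The algorithm
guesses these copies and computes $\HH-\F_1-\dots-\F_r$, which has exponential size.
It then tests membership in $\Sums_\Z(\mathcal R)$ by Theorem~\ref{thm:Z}, in
exponential time.
\end{proof}

\section{Conclusions and future work.}\label{sec:concl}

We have derived the local characterisation from Lemma~\ref{lem:words} and M\"obius
inversion, and recovered both complexity bounds of~\cite{HR}. In
Section~\ref{sec:core} the weights are only added and subtracted. Hence
Theorem~\ref{thm:core} holds, with the same proof, when $\Z^d$ is replaced by any
abelian group. The condition on the group in the concluding section of~\cite{HR},
which comes from the rank argument, is not needed.

The proof spends fresh data values freely: $q_n$ uses $n(n+1)/2$ letters. This costs
nothing when $\D$ is infinite, but it means that we do not recover the results of
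design theory in which all copies must stay inside a prescribed finite vertex set.
It would be interesting to know how few letters suffice in Lemma~\ref{lem:words}. We
have also not addressed the gap, left in~\cite{HR}, between NP and {\sc NExpTime}
for $\N$-solvability.

\end{document}
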